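\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}

\title[The AAP principle for singular potentials]{The Agmon-Allegretto-Piepenbrink principle for singular potentials: the converse and a dimension threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every Borel potential $V$, we prove that the quadratic form of $-\Delta+V$ is nonnegative on a component of the Orsina-Ponce decomposition if and only if that component carries a positive duality supersolution. We also determine the weights for which all energy minimizers are distributional solutions, which solves a problem of Buccheri, Orsina and Ponce. For locally integrable $V$, a nonnegative form yields a positive solution of $-\Delta u+Vu=0$ when $N\le4$ and one of $V^+$, $V^-$ is locally in the Kato class. Both cases fail in every dimension $N\ge5$.
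\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be a smooth bounded domain and let $V:\Omega\to[-\infty,+\infty]$ be a Borel function. We ask whether the inequality $\int_\Omega(|\nabla\xi|^2+V\xi^2)\ge0$ forces the Dirichlet problem
\begin{equation}\label{eqDP}
\left\{\begin{alignedat}{2}
-\Delta u+Vu&=\mu&&\quad\text{in }\Omega,\\
u&=0&&\quad\text{on }\partial\Omega,
\end{alignedat}\right.
\end{equation}
to have a positive solution for some $\mu\ge0$, and whether one can take $\mu=0$ after dropping the boundary condition.

The model is the Agmon-Allegretto-Piepenbrink (AAP) principle for the local Kato class $K_{\loc}$, which contains $L^p_{\loc}$ for $p>N/2$; see \cite[Theorem~C.8.1]{Simon} and \cite{LSV}.

\begin{theorem}\label{thmClassical}
Let $U\subset\R^N$ be a domain and $V\in K_{\loc}(U)$. Then
\begin{equation}\label{eqLocalForm}
\int_U(|\nabla\varphi|^2+V\varphi^2)\ge0\quad\text{for every }\varphi\in C_c^\infty(U)
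\end{equation}
if and only if some positive continuous $u\in W^{1,2}_{\loc}(U)$ satisfies
\begin{equation}\label{eqHom}
-\Delta u+Vu=0\quad\text{in the sense of distributions in }U.
\end{equation}
\end{theorem}

Buccheri, Orsina and Ponce \cite{BOP} obtained one half of such a principle for all Borel potentials. To state it, put $X=W^{1,2}_0(\Omega)\cap L^2(\Omega;V^+\dif x)$ and let $\zeta_f\in X$ be the variational solution of $-\Delta\zeta_f+V^+\zeta_f=f$. For bounded $f$, the precise representative $\widehat{\zeta_f}$ exists everywhere. The complement in $\Omega$ of $S=\{\widehat{\zeta_1}=0\}$ splits into countably many Sobolev-connected components $D_i$, $i\in I$; see \cite{OP}. A distributional solution of \eqref{eqDP} is required to lie in $W^{1,1}_0(\Omega)\cap L^1(\Omega;|V|\dif x)$, and its datum $\mu$ is a finite measure.

By \cite[Theorem~1.2]{BOP}, a nonnegative distributional solution with $\mu\ge0$ in $D_i$ and $\int_{D_i}u>0$ implies
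\begin{equation}\label{eqWeak}
Q(\xi):=\int_{D_i}(|\nabla\xi|^2+V\xi^2)\ge0\quad\text{for every }\xi\in X.
\end{equation}
If in addition $\mu(D_i)>0$, then by \cite[Theorem~1.3]{BOP} some measurable weight $w:D_i\to(0,\infty)$ satisfies
\begin{equation}\label{eqStrong}
Q(\xi)\ge\int_{D_i}w\xi^2\quad\text{for every }\xi\in X.
\end{equation}

We turn both implications into equivalences by removing the integrability requirements on $u$. For a finite measure $\nu\ge0$ carried by $D_i$, let $\cG\nu\in L^1(\Omega)$ be the duality solution for $-\Delta+V^+$, defined by
\begin{equation}\label{eqDuality}
\int_\Omega f\,\cG\nu=\int_\Omega\widehat{\zeta_f}\dif\nu\quad\text{for every }f\in L^\infty(\Omega).
\end{equation}
For a measurable $f:D_i\to[0,\infty]$, extended by zero, set
\[
\cG f=\lim_{n\to\infty}\zeta_{\min\{f,n\}}\qquad\text{and}\qquad\cT f=\cG(V^-f),
\]
with $0\cdot\infty=0$. We call a measurable $u:D_i\to(0,\infty)$ a \emph{positive duality supersolution in $D_i$} if $u\ge\cT u$, and a \emph{positive duality solution in $D_i$} with datum $\mu$ if $u=\cG\mu+\cT u$, almost everywhere in $D_i$. When $V^-u$ is integrable, the latter is the notion of duality solution used in \cite{BOP}.

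\begin{theorem}\label{thmAAP}
For every Borel function $V$ and every $i\in I$, the following are equivalent:
\begin{enumerate}[\upshape(a)]
\item inequality \eqref{eqWeak} holds;
\item there is a positive duality supersolution in $D_i$;
\item there is a positive duality solution in $D_i$ whose datum is zero or a Dirac mass.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thmAlternative}
Assume \eqref{eqWeak}. If \eqref{eqStrong} holds for some weight, then for almost every $y\in D_i$ there is a positive duality solution in $D_i$ with datum $\delta_y$. Otherwise, there is a positive duality solution with datum zero, it is unique up to a constant factor, and there is none for any other finite measure $\mu\ge0$ carried by $D_i$.
\end{theorem}

One cannot insist on local integrability in Theorem~\ref{thmAAP}; see Example~\ref{exNonintegrable}. Supersolutions had been obtained from a nonnegative form for $V\le0$ by Jaye, Maz'ya and Verbitsky \cite{JMV}, who sharpened a result of Fitzsimmons \cite{Fit}, and for $V^+\in L^p_{\loc}$, $p>N/2$, by Lucia and Prashanth \cite{LP}. Theorem~\ref{thmAlternative} is a ground state alternative in the sense of \cite{PT}. Schmidt \cite{Schmidt} proved abstract analogues of both theorems for closed irreducible forms whose semigroups have kernels. Our proofs are direct and do not involve a closed realization of $Q$.

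We next return to distributional solutions. Suppose that $w$ satisfies \eqref{eqStrong}, and let $\mathcal H_i$ be the completion of $H_i=\{\xi\chi_{D_i}:\xi\in X\}$ for the norm $Q^{1/2}$. For $h\in L^2(D_i;w\dif x)$, the functional
\begin{equation}\label{eqEnergy}
E(\xi)=\frac12Q(\xi)-\int_{D_i}wh\xi
\end{equation}
has a unique minimizer in $\mathcal H_i$. We denote its image in $L^2(D_i;w\dif x)$ by $\theta_h$. Call $w$ \emph{admissible} if, for every nonnegative $h\in L^2(D_i;w\dif x)$, the function $\theta_h$ is a nonnegative distributional solution of \eqref{eqDP} for a finite measure that equals $wh\dif x$ on $D_i$.

Given a solution $u$ as in (a) below, \cite[Theorem~1.4]{BOP} provides a weight with this property for $0\le h\le u$. The existence of an admissible weight is posed there as an open problem. We solve it in terms of
\[
\gamma=\sum_{k=0}^\infty\cT^k1,
\]
which for $V\le0$ is the gauge of \cite{CZ,FV}.

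\begin{theorem}\label{thmWeights}
A weight $w$ satisfying \eqref{eqStrong} is admissible if and only if $\int_{D_i}w\gamma^2<\infty$. Moreover, the following are equivalent:
\begin{enumerate}[\upshape(a)]
\item \eqref{eqDP} has a nonnegative distributional solution with $\mu\ge0$ in $D_i$ and $\mu(D_i)>0$;
\item $\gamma$ is finite on a subset of $D_i$ of positive measure;
\item there is a bounded admissible weight.
\end{enumerate}
\end{theorem}

The homogeneous equation \eqref{eqHom} is more delicate, because the proof of Theorem~\ref{thmClassical} rests on Harnack's inequality. From now on, a solution of \eqref{eqHom} is a function with $u,Vu\in L^1_{\loc}(U)$. Positive solutions are constructed in \cite{JMV} for form-bounded potentials such that $-\int V\varphi^2\le\lambda\int|\nabla\varphi|^2$ with $\lambda<1$. We treat the endpoint $\lambda=1$, as well as positive parts that are merely locally integrable. The answer depends on the dimension.

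\begin{theorem}\label{thmLow}
Let $2\le N\le4$, let $U\subset\R^N$ be a domain and let $V\in L^1_{\loc}(U)$. Assume that $V^+\in K_{\loc}(U)$ or $V^-\in K_{\loc}(U)$. Then \eqref{eqLocalForm} holds if and only if \eqref{eqHom} has a solution that is positive almost everywhere.
\end{theorem}

The restriction on $N$ is needed in each of the two cases, and the Kato condition cannot be dropped from both parts at once:

\begin{theorem}\label{thmCounter}
There is $V\in L^1_{\loc}(U)$ satisfying \eqref{eqLocalForm}, such that zero is the only nonnegative solution of \eqref{eqHom}, in each of the following situations:
\begin{enumerate}[\upshape(a)]
\item $N\ge5$, $U$ is any domain, $V\le0$ and $V\in L^p(U)$ for every $1\le p<N/2$;
\item $N\ge5$, $U$ is the unit ball and $V\ge0$;
\item $N\ge2$, $U$ is any domain, $V$ has compact support and $V^+\in L^{N/2}(U)$.
\end{enumerate}
\end{theorem}

Thus, for $p\ge1$, the AAP principle for \eqref{eqHom} holds for all potentials with $V^+\in L^p_{\loc}(U)$ exactly when $N\le4$ and $p>N/2$. Part (a) with $U=\Omega$ also shows that the Dirac mass cannot be omitted from Theorem~\ref{thmAAP}.

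Theorems~\ref{thmAAP}--\ref{thmWeights} are proved in Sections~\ref{secGreen}--\ref{secWeights}. Sections~\ref{secLow}--\ref{secSigned} contain the proofs of Theorems~\ref{thmLow} and~\ref{thmCounter}, which do not depend on them.

\section{The Green operator on $D_i$}\label{secGreen}

Fix $i\in I$ and write $D=D_i$. In Sections~\ref{secGreen}--\ref{secWeights}, integrals are taken over $D$, and relations between functions hold almost everywhere in $D$. We use the following known facts.

\begin{proposition}\label{propKnown}
\begin{enumerate}[\upshape(i)]
\item If $\xi\in X$, then $\xi\chi_D\in X$.
\item Let $\nu\ge0$ be a nonzero finite measure carried by $D$. Then $\cG\nu$ vanishes outside $D$ and is positive in $D$. Moreover, $\cG\nu\ge\cG f$ for some bounded function $f>0$ on $D$.
\item A nonnegative distributional solution of \eqref{eqDP} with $\mu\ge0$ in $D$ satisfies $u=\cG(\mu\lfloor_D)+\cT u$ in $D$.
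\item If $u=\cG f+\cT u$, where $u,f\ge0$ and $f,V^-u\in L^1(D)$, then the extension of $u$ by zero is a distributional solution of \eqref{eqDP} with datum $f\dif x-\tau$, for a finite measure $\tau$ carried by $S$.
\end{enumerate}
\end{proposition}

Item (i) is \cite[Proposition~4.3]{BOP}. Item (ii) follows from \cite[Proposition~4.1 and Corollary~4.2]{BOP} and \cite[Proposition~7.1]{OP}. Since distributional solutions are duality solutions, (iii) and (iv) are contained in \cite[Corollary~5.3 and Proposition~5.4]{BOP}.

By (i), $H_i$ is a Hilbert space for the norm $\|\xi\|^2=\int(|\nabla\xi|^2+V^+\xi^2)$, and $\cG f=\zeta_f\in H_i$ for nonnegative $f\in L^2(D)$. On nonnegative functions, $\cG$ is additive and commutes with increasing limits, so it satisfies Fatou's lemma. It is symmetric, $\int f\,\cG g=\int g\,\cG f$, and it agrees with \eqref{eqDuality} on integrable functions. The operator
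\[
\cR f=\sum_{k=0}^\infty\cT^k\cG f
\]
is therefore symmetric as well. It satisfies $\cR f=\cG(f+V^-\cR f)$, and $\gamma=1+\cR V^-$.

\begin{lemma}\label{lemFinite}
Let $g\ge0$. If $\cG g$ is finite on a subset of $D$ of positive measure, then it is finite almost everywhere. The same holds for $\cR g$.
\end{lemma}

\begin{proof}
Let $\cG g$ be bounded on a set $A\subset D$ of positive measure, and choose $f>0$ with $\cG f\le\cG\chi_A$. Then $\int f\,\cG g\le\int g\,\cG\chi_A=\int_A\cG g<\infty$. The second assertion follows from $\cR g=\cG(g+V^-\cR g)$.
\end{proof}

The next lemma is Picone's inequality; compare \cite[Lemma~2.3]{BOP}.

\begin{lemma}\label{lemPicone}
If $f\in L^2(D)$ is nonnegative and nonzero, and $v=\cG f$, then
\begin{equation}\label{eqPicone}
\int\frac fv\xi^2+\int\Bigl|\nabla\xi-\xi\frac{\nabla v}v\Bigr|^2\le\|\xi\|^2\quad\text{for every }\xi\in H_i.
\end{equation}
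If $g\ge0$ is measurable, $0<u<\infty$ and $\cG g\le u$, then $\int(g/u)\xi^2\le\|\xi\|^2$ for every $\xi\in H_i$.
\end{lemma}

\begin{proof}
For bounded $\xi$, the test function $\xi^2/(v+\epsilon)$ gives
\[
\int\frac{f\xi^2}{v+\epsilon}+\int\Bigl|\nabla\xi-\frac{\xi\nabla v}{v+\epsilon}\Bigr|^2=\int\Bigl(|\nabla\xi|^2+\frac{V^+v\xi^2}{v+\epsilon}\Bigr).
\]
Fatou's lemma and truncation of $\xi$ yield \eqref{eqPicone}. For the last assertion, take $f=\min\{g,n\}$, use $\cG f\le u$, and let $n\to\infty$.
\end{proof}

Assume now \eqref{eqWeak}. Put $W_n=(1-\frac1n)\min\{V^-,n\}$, and define $\cR_n$ like $\cR$, with $W_n$ in place of $V^-$. The map $\xi\mapsto\zeta_{W_n\xi}$ has norm at most $1-\frac1n$ on $H_i$. Hence, for bounded $f\ge0$, the series $v=\cR_nf$ converges in $H_i$ and
\begin{equation}\label{eqRn}
v=\zeta_{f+W_nv}.
\end{equation}

\begin{lemma}\label{lemVariational}
If \eqref{eqWeak} holds, then for every measurable $f\ge0$,
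\[
\int f\,\cR f=\sup\Bigl\{2\int f\xi-Q(\xi):\xi\in H_i,\ \xi\ge0\Bigr\}.
\]
\end{lemma}

\begin{proof}
Let $f_n=\min\{f,n\}$. By \eqref{eqRn}, the nonnegative function $\cR_nf_n$ maximizes the concave functional $2\int f_n\xi-\|\xi\|^2+\int W_n\xi^2$, and the maximum equals $\int f_n\cR_nf_n$. For $\xi\ge0$, these functionals increase to $2\int f\xi-Q(\xi)$, while $\cR_nf_n\uparrow\cR f$. It remains to exchange the suprema over $n$ and $\xi$.
\end{proof}

\section{Proofs of Theorems~\ref{thmAAP} and~\ref{thmAlternative}}

\begin{proof}[Proof of Theorem~\ref{thmAAP}, {\upshape(a)}$\iff${\upshape(b)}]
If $u$ is a positive duality supersolution, Lemma~\ref{lemPicone} with $g=V^-u$ gives \eqref{eqWeak}.

Conversely, assume \eqref{eqWeak}. If $A=D\cap\{V^->0\}$ is negligible, take $u=1$. Otherwise, let $\zeta=\cG1$, a bounded positive element of $H_i$. Choose $c_n>0$ so that $u_n=c_n\cR_n1$ satisfies
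\begin{equation}\label{eqNormal}
\int_A\zeta\frac{u_n}{1+u_n}=\frac12\int_A\zeta.
\end{equation}
By \eqref{eqRn} and \eqref{eqPicone}, $\|\zeta\nabla u_n/u_n\|_{L^2(D)}\le2\|\zeta\|$. Hence $\zeta u_n/(1+u_n)$ is bounded in $W^{1,2}_0(\Omega)$. By Rellich's theorem, a subsequence of $(u_n)$ converges almost everywhere to some $u_\infty:D\to[0,\infty]$.

Since $u_n\ge\cG(W_nu_n)$, Fatou's lemma gives $u:=\cT u_\infty\le u_\infty$, and therefore $\cT u\le u$. By \eqref{eqNormal}, $u_\infty$ is neither almost everywhere zero nor almost everywhere infinite on $A$. The first fact gives $u>0$, by Proposition~\ref{propKnown}(ii). The second gives $u<\infty$, by Lemma~\ref{lemFinite}.
\end{proof}

For the alternative we need the following observation.

\begin{lemma}\label{lemStrict}
Suppose that $0\le u<\infty$ and $u\ge\cG\nu+\cT u$, where $\nu\ge0$ is a nonzero finite measure or a nonzero measurable function on $D$. Then $u\ge\cR f$ for some bounded $f>0$, and \eqref{eqStrong} holds with $w=f/u$.
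\end{lemma}

\begin{proof}
By Proposition~\ref{propKnown}(ii), applied to $\min\{\nu,1\}$ if $\nu$ is a function, we have $u\ge\cG(f+V^-u)$ for some bounded $f>0$. Iteration gives $u\ge\cR f$, and Lemma~\ref{lemPicone} gives \eqref{eqStrong}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmAlternative}]
Assume \eqref{eqStrong} and let $f=\min\{w,1\}$. Lemma~\ref{lemVariational} gives $\int f\,\cR f\le\int f^2/w<\infty$, so $\cR f<\infty$. For $y\in D$, the positive function
\[
u_y=\cG\delta_y+\cR(V^-\cG\delta_y)
\]
satisfies $u_y=\cG\delta_y+\cT u_y$. With $F=f+V^-\cR f$, symmetry and \eqref{eqDuality} give
\[
\int fu_y=\int F\,\cG\delta_y=\lim_{n\to\infty}\widehat{\zeta_{\min\{F,n\}}}(y).
\]
For almost every $y$, this limit is $\cG F(y)=\cR f(y)<\infty$. Then $u_y$ is finite almost everywhere.

Assume now that no weight satisfies \eqref{eqStrong}. Lemma~\ref{lemStrict} excludes nonzero data. By the Poincar\'e inequality, $A=D\cap\{V^->0\}$ has positive measure. We have shown that a positive duality supersolution exists. For any such $u$, the function $v=\cT u$ satisfies $0<v\le u$ and
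\[
v=\cG\bigl(V^-(u-v)\bigr)+\cT v.
\]
Lemma~\ref{lemStrict} forces $u=\cT u$ on $A$, and so $v=\cT v$ in $D$.

Let $v_1,v_2$ be two positive solutions with datum zero, and let $c>0$. Applying the last observation to $u=\min\{v_1,cv_2\}$, we find that $z=(v_1-cv_2)^+=v_1-u$ satisfies $z=\cT z$ on $A$. Hence either $z=0$ on $A$ or $z>0$ on $A$. As $c$ is arbitrary, $v_1/v_2$ is constant on $A$. Applying $\cT$ shows that it is constant in $D$.
\end{proof}

This also proves (a)$\implies$(c) in Theorem~\ref{thmAAP}. The implication (c)$\implies$(b) is immediate.

\section{Proof of Theorem~\ref{thmWeights}}\label{secWeights}

We first identify the minimizers.

\begin{proposition}\label{propMinimizer}
If $w$ satisfies \eqref{eqStrong} and $h\in L^2(D;w\dif x)$ is nonnegative, then $\theta_h=\cR(wh)$ and
\begin{equation}\label{eqMass}
\int wh+\int V^-\theta_h=\int wh\gamma.
\end{equation}
\end{proposition}

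\begin{proof}
The Euler-Lagrange equation of \eqref{eqEnergy} shows that $\int wk\,\theta_h$ is a symmetric bilinear form in $(k,h)$, and that $\int wh\,\theta_h=-2\min E$. Since $H_i$ is dense in $\mathcal H_i$ and $Q(|\xi|)=Q(\xi)$, Lemma~\ref{lemVariational} gives $\int wh\,\theta_h=\int wh\,\cR(wh)$ for every $h\ge0$. Applying this to $h$, $k$ and $h+k$, we obtain
\[
\int wk\,\theta_h=\int wk\,\cR(wh)\quad\text{for every nonnegative }k\in L^2(D;w\dif x).
\]
Thus $\theta_h=\cR(wh)$. By symmetry, $\int V^-\theta_h=\int wh\,\cR V^-$, which is \eqref{eqMass}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmWeights}]
If $w$ is admissible, the left-hand side of \eqref{eqMass} is finite for every nonnegative $h\in L^2(D;w\dif x)$. The converse of H\"older's inequality then gives $\int w\gamma^2<\infty$. If $\int w\gamma^2<\infty$, then \eqref{eqMass} shows that $wh$ and $V^-\theta_h$ are integrable. Since $\theta_h=\cG(wh)+\cT\theta_h$, Proposition~\ref{propKnown}(iv) shows that $w$ is admissible.

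Let $u$ be as in (a). By Proposition~\ref{propKnown}(iii) and Lemma~\ref{lemStrict}, $u\ge\cR f$ for some $f>0$. Hence
\[
\int f\,\cR V^-=\int V^-\cR f\le\int V^-u<\infty,
\]
which gives (b).

Assume (b). By Lemma~\ref{lemFinite}, $\gamma$ is finite almost everywhere. Some weight $w_0$ satisfies \eqref{eqStrong}: use the Poincar\'e inequality if $V^-=0$ in $D$, and otherwise Lemma~\ref{lemStrict} with $u=\cR V^-$ and $\nu=V^-$. Then $w=\min\{w_0,\gamma^{-2}\}$ is bounded and admissible. Finally, (c) implies (a) by taking $h=1$.
\end{proof}

\section{Proof of Theorem~\ref{thmLow}}\label{secLow}

For $V\in L^1_{\loc}(U)$, a nontrivial nonnegative supersolution implies \eqref{eqLocalForm}, by \cite[Section~7]{LP}. We therefore assume \eqref{eqLocalForm} and construct a solution. Throughout this section, $2\le N\le4$.

Recall that $P\in K_{\loc}(U)$ means that $\int_{B_r(x)}|P(y)||x-y|^{2-N}\dif y\to0$ as $r\to0$, locally uniformly in $x$, with the logarithmic kernel when $N=2$. Besides Theorem~\ref{thmClassical}, we use three standard properties of such $P$; see \cite{AS,CFG,Simon}.
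\begin{itemize}
\item If $O\Subset U$ and $\epsilon>0$, then $\int|P|\xi^2\le\epsilon\int|\nabla\xi|^2+C\int\xi^2$ on $W^{1,2}_0(O)$.
\item Weak solutions of $-\Delta v+Pv=f$ with $f$ bounded are continuous.
\item Each point has a neighborhood in which all nonnegative weak subsolutions of $-\Delta+P$ satisfy, on every ball and with a fixed $K\ge1$,
\begin{equation}\label{eqMean}
\operatorname*{ess\,sup}_{B_{r/2}(y)}v\le K\fint_{B_r(y)}v.
\end{equation}
\end{itemize}

We begin with a consequence of the weak Harnack inequality.

\begin{lemma}\label{lemWeakHarnack}
Let $O$ be a domain, let $0\le P\in K_{\loc}(O)$, and let $O'\Subset O$ be open and nonempty. If $v\in W^{1,2}_{\loc}(O)$ is continuous and nonnegative, and $\nu=-\Delta v+Pv$ is a nonnegative function in $L^1_{\loc}(O)$, then
\[
\|v\|_{W^{1,6/5}(O')}+\int_{O'}(\nu+Pv)\le C\inf_{O'}v,
\]
with $C$ independent of $v$.
\end{lemma}

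\begin{proof}
Here ``bounded'' means bounded by $C\inf_{O'}v$. Let $\phi$ be a positive continuous solution of $\Delta\phi=P\phi$ in $O$. Then $z=v/\phi$ satisfies $-\operatorname{div}(\phi^2\nabla z)=\phi\nu\ge0$. By the weak Harnack inequality \cite[Theorem~8.18]{GT}, $z$ is bounded in $L^{3/2}_{\loc}(O)$. The Caccioppoli inequality for supersolutions controls $\int z^{-3/2}|\nabla z|^2$ locally by $\int z^{1/2}$. By the Cauchy-Schwarz inequality, $\nabla z$ is then bounded in $L^1_{\loc}(O)$, and hence so is $\nu$.

Take a smooth domain $O''$ with $O'\Subset O''\Subset O$, and let $\psi\in W_0^{1,2}(O'')$ solve $-\Delta\psi=P\chi_{O'}$. This function is nonnegative, belongs to $L^\infty$, and is harmonic off $\overline{O'}$. Let $0\le\eta\in C_c^\infty(O'')$ equal $1$ near $\overline{O'}$. Testing $-\Delta v\le\nu$ with $\eta\psi$ gives $\int_{O'}Pv\le C\int_{O''}(\nu+v)$. As $O'$ may be enlarged, both $v$ and $\Delta v$ are bounded in $L^1_{\loc}(O)$. The Sobolev bound follows because $6/5<N/(N-1)$.
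\end{proof}

The dimension enters through the embedding $W^{1,6/5}(\mathbb S^{N-1})\subset L^2(\mathbb S^{N-1})$, valid for $N\le4$. We use it with radial cutoffs adapted to a given function, a device taken from Bella and Sch\"affner \cite{BS}. Let $v\in W^{1,6/5}(B_5)$ and $j\in\{1,2,3\}$. By Chebyshev's inequality and the embedding, $\|v\|_{L^2(\partial B_r)}\le C\|v\|_{W^{1,6/5}(B_5)}$ for all $r$ in a set $J\subset(j,j+1)$ with $|J|\ge1/2$. The radial Lipschitz function $\eta$ with $\eta=1$ in $B_j$ and $\eta'=-\chi_J/|J|$ vanishes outside $B_{j+1}$, and
\begin{equation}\label{eqCutoff}
\|v\nabla\eta\|_{L^2}\le C\|v\|_{W^{1,6/5}(B_5)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmLow} when $V^+\in K_{\loc}(U)$]
Let $V_n=\max\{V,-n\}+1/n$ and $P=V^++2$. Theorem~\ref{thmClassical} gives positive continuous solutions of $-\Delta u_n+V_nu_n=0$ in $U$. Normalize them to have infimum $1$ on a fixed ball compactly contained in $U$. By Lemma~\ref{lemWeakHarnack}, they are bounded in $W^{1,6/5}_{\loc}(U)$ and locally bounded away from zero. After passing to a subsequence, $u_n\to u>0$ in $L^1_{\loc}(U)$ and almost everywhere. It suffices to find, near each point, an integrable majorant of $V_nu_n$.

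After a translation and a dilation, assume that $B_6\Subset U$. Choose $A\subset B_1$ of positive measure on which $\sup_nu_n$ is bounded. The bilinear form
\[
q_n(\phi,\xi)=\int_{B_6}(\nabla\phi\cdot\nabla\xi+V_n\phi\xi)
\]
is coercive on $W^{1,2}_0(B_6)$. Given a bounded $f\ge0$ that vanishes outside $B_1$, let $\psi,z_n\in W^{1,2}_0(B_6)$ solve
\[
(-\Delta+V_n+\chi_A)\psi=f,\qquad(-\Delta+V_n+\chi_A)z_n=\chi_A.
\]
Both functions are nonnegative and continuous, and $z_n$ increases with $n$. Since $P-V_n-\chi_A\ge\min\{V^-,n\}$, Lemma~\ref{lemWeakHarnack} gives
\begin{equation}\label{eqPsi}
\|\psi\|_{W^{1,6/5}(B_5)}\le C\int_A\psi,\qquad\int_{B_1}(P+\min\{V^-,n\})z_n\le C\int_Az_n,
\end{equation}
with $C$ independent of $n$ and $f$. Testing the equation of $z_n$ with $z_n$ yields $\int_Az_n^2\le\int_Az_n$, whence $\int_Az_n\le|A|$. Therefore $z=\lim z_n$ satisfies $(1+|V|)z\in L^1(B_1)$.

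We claim that $u_n\le Cz$ in $B_1$. Choose $\eta$ as in \eqref{eqCutoff} for $v=u_n$ and $j=2$. Let $\widetilde\eta$ be the difference of the cutoffs for $v=\psi$ with $j=3$ and $j=1$. Thus $\widetilde\eta=1$ on $B_3\setminus B_2$ and $\widetilde\eta=0$ outside $B_4\setminus B_1$. Testing the equations of $u_n$ and $\psi$ with $\eta^2u_n$ and $\widetilde\eta^2\psi$, we get
\[
q_n(\eta u_n,\eta u_n)=\int u_n^2|\nabla\eta|^2,\qquad q_n(\widetilde\eta\psi,\widetilde\eta\psi)=\int\psi^2|\nabla\widetilde\eta|^2.
\]
The equation of $u_n$ also gives $q_n(\phi,\eta u_n)=\int\nabla\eta\cdot(u_n\nabla\phi-\phi\nabla u_n)$, which depends only on the values of $\phi$ in $B_3\setminus B_2$. Hence, by the Cauchy-Schwarz inequality for $q_n$, \eqref{eqCutoff} and \eqref{eqPsi},
\begin{align*}
\int fu_n&=q_n(\psi,\eta u_n)+\int_A\psi u_n=q_n(\widetilde\eta\psi,\eta u_n)+\int_A\psi u_n\\
&\le\|\psi\nabla\widetilde\eta\|_{L^2}\|u_n\nabla\eta\|_{L^2}+C\int_A\psi\le C\int_A\psi=C\int fz_n.
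\end{align*}
As $f$ is arbitrary, the claim follows. By dominated convergence, $V_nu_n\to Vu$ in $L^1(B_1)$, and so $u$ solves \eqref{eqHom}.
\end{proof}

In the other case, compactness comes from an argument of Domar \cite{Domar}.

\begin{proof}[Proof of Theorem~\ref{thmLow} when $V^-\in K_{\loc}(U)$]
Exhaust $U$ by smooth domains $U_{n-1}\Subset U_n$. Since $V^+\in L^1(U_n)$, test functions are dense in $W^{1,2}_0(U_n)\cap L^2(U_n;V^+\dif x)$, and the form of $-\Delta+V+1/n$ is coercive on this space. Let $u_n\ge0$ be the variational solution with datum $\chi_{U_n\setminus U_{n-1}}$. For $\eta\in C_c^\infty(U_n)$, the test function $\eta^2/(u_n+\epsilon)$ gives
\[
\int\eta^2|\nabla\log(u_n+\epsilon)|^2\le4\int|\nabla\eta|^2+2\int(V^++1)\eta^2.
\]
As $u_n\ne0$, the Poincar\'e inequality shows that $\log u_n\in W^{1,2}_{\loc}(U_n)$. Multiply $u_n$ by a constant so that $\log u_n$ has mean zero on a fixed ball. Then $\log u_n$ is locally bounded in $W^{1,2}$, hence in $L^4$. A subsequence of $(u_n)$ converges almost everywhere to a positive finite function $u$. By dominated convergence, it suffices to prove that $(u_n)$ is locally bounded in $L^\infty$.

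Fix concentric balls $B_R\subset B_{2R}$ inside a neighborhood where \eqref{eqMean} holds for $P=-V^-$. Take $n$ large, put $b=2K$, and let
\[
M(s)=\operatorname*{ess\,sup}_{B_s}u_n,\qquad m_j=\bigl|B_{2R}\cap\{b^{j-1}<u_n\le b^{j+1}\}\bigr|.
\]
Then $M(2R)<\infty$, and $\sum_{j\ge1}j^4m_j\le C$ uniformly in $n$. Define $r_j$ by $|B_{r_j}|=b^2m_j+2^{-j}$.

If $M(s)>b^j$ and $s+r_j\le2R$, then $M(s+r_j)>b^{j+1}$. Otherwise, \eqref{eqMean} at a suitable $y\in B_s$ would give
\[
2b^{j-1}<\fint_{B_{r_j}(y)}u_n\le b^{j-1}+\frac{b^{j+1}m_j}{|B_{r_j}|}<2b^{j-1}.
\]
By H\"older's inequality,
\[
\sum_{j\ge J}m_j^{1/N}\le C\Bigl(\sum_{j\ge J}j^{-4/(N-1)}\Bigr)^{1-1/N},
\]
and the last series converges because $N\le4$. We can thus choose $J$, independent of $n$, with $\sum_{j\ge J}r_j\le R$. If $M(R)>b^J$, iteration would give $M(2R)=\infty$. Hence $M(R)\le b^J$.
\end{proof}

\section{Nonexistence for nonpositive potentials}

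In this section $N\ge5$, and $\cP\nu$ denotes the Green potential of $\nu$ for the Laplacian in $U$. We concentrate $V$ near curves that join a fixed compact set to more and more distant parts of $U$. After a ground state substitution, these curves behave like perfect conductors. Nonlocal effects of thin conducting fibers are familiar in homogenization \cite{CS}, and positive solutions can fail to exist on graphs that are not locally finite \cite{HK}.

Call a \emph{wire} a finite sum $m=\sum_l\lambda_l\mathcal H^1\lfloor_{I_l}$, where $\lambda_l>0$ and the $I_l\subset U$ are nondegenerate closed segments with connected union $\Gamma$. Write $d(x)=\operatorname{dist}(x,\Gamma)$ and $\Gamma_r=\{d<r\}$. For small $r$ and $x\in\Gamma$, both $m(B_r(x))$ and $\mathcal H^1(\Gamma\cap B_r(x))$ are comparable to $r$. Also, $|\Gamma_r|\le Cr^{N-1}$.

For small $\delta>0$, cut the segments into $O(1/\delta)$ pieces of length at most $\delta$. Replace each piece by a standard mollifier of radius $\epsilon=e^{-1/\delta}$, centered at its midpoint and with the same mass. Denote the sum by $m^\delta\in C_c^\infty(\Gamma_\delta)$. No mass moves by more than $\delta$, and near $\Gamma$ the Green function is comparable to $|x-y|^{2-N}$. Hence, in a fixed neighborhood of $\Gamma$,
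\begin{equation}\label{eqWirePotential}
\cP m^\delta\ge C^{-1}(d+\delta)^{3-N},\qquad\text{and}\qquad\cP m^\delta\le Cd^{3-N}\ \text{ where }d\ge2\delta.
\end{equation}
Each mollifier is at most $C\epsilon^{-2}$ times its own potential. Therefore, as $\delta\to0$,
\begin{equation}\label{eqWireLp}
\|m^\delta/\cP m^\delta\|_{L^p}\le C\delta^{-1}\epsilon^{N/p-2}\to0\quad\text{for }1\le p<N/2.
\end{equation}
If $O\supset\Gamma$ is open and $\delta$ is small, Harnack's inequality gives
\begin{equation}\label{eqWireHarmonic}
\frac12\int\varphi\dif m\le\int\varphi\,m^\delta\le2\int\varphi\dif m\quad\text{for all positive harmonic $\varphi$ in $O$.}
\end{equation}

\begin{lemma}\label{lemWire}
Let $m$ be a wire, let $O$ be open with $\Gamma\subset O\subset U$, and let $M>0$. The following holds for all small $\delta$. Suppose that $a$ is positive and harmonic in $O$ with $\int a\,m^\delta\le M$, and put $h=a+\cP m^\delta$. If $u>0$ is smooth and $-\Delta u=m^\delta u/h$ in $O$, then there is $c>0$ such that
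\[
\frac c2\int\varphi\,m^\delta\le\int\varphi\,\frac uh\,m^\delta\le\frac{3c}2\int\varphi\,m^\delta
\]
for every positive harmonic function $\varphi$ in $O$.
\end{lemma}

\begin{proof}
Constants depend only on $m$, $O$, $U$ and $M$. Fix a small $\rho$ with $\Gamma_{4\rho}\Subset O$. The quotient $v=u/h$ solves $\operatorname{div}(h^2\nabla v)=0$ in $O$.

Since $\Gamma_{4\rho}\setminus\Gamma$ is connected, the set $\Sigma=\{\rho\le d\le2\rho\}$ lies in a domain compactly contained in it. For small $\delta$, both $u$ and $h$ are harmonic in that domain. By Harnack's inequality on $\Sigma$ and the maximum principle for $v$, we may normalize $u$ so that $1\le v\le C$ in $\Gamma_{2\rho}$. Harnack's inequality also gives $a\le C$ there. The Caccioppoli inequality now yields
\[
\int_{\Gamma_\rho}h^2|\nabla v|^2\le C\int_\Sigma h^2v^2\le C.
\]
Because $N\ge5$, \eqref{eqWirePotential} implies $(d+\delta)^{1-N}\le Ch^2$ in $\Gamma_\rho$. By Fubini's theorem,
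\[
\int_{4\delta}^{\rho/2}\Bigl(r^{1-N}\int_{\Gamma_{2r}}|\nabla v|^2\Bigr)\frac{\dif r}r\le C\int_{\Gamma_\rho}(d+\delta)^{1-N}|\nabla v|^2\le C.
\]
Using $|\Gamma_{2r}|\le Cr^{N-1}$, we find $r\in[4\delta,\rho/2]$ with
\[
\int_\Gamma\Bigl(\fint_{B_{2r}(x)}|\nabla v|\Bigr)\dif\mathcal H^1(x)\le Cr^{1-N}\int_{\Gamma_{2r}}|\nabla v|\le C|\log\delta|^{-1/2}.
\]
The left-hand side bounds the oscillation of $x\mapsto\fint_{B_{2r}(x)}v$ on the connected set $\Gamma$. Let $c\ge1$ be one of these averages. By the Poincar\'e inequality on balls,
\begin{equation}\label{eqCoherent}
r^{1-N}\int_{\Gamma_r}|v-c|\le C\int_\Gamma\Bigl(\fint_{B_{2r}(x)}|v-c|\Bigr)\dif\mathcal H^1(x)\le C|\log\delta|^{-1/2}.
\end{equation}

Normalize $\varphi$ by $\int\varphi\,m^\delta=1$, so that $\|\varphi\|_{C^1(\Gamma_\rho)}\le C$. Choose $\eta\in C_c^\infty(\Gamma_r)$ equal to $1$ in $\Gamma_{r/2}$, with $|D^j\eta|\le Cr^{-j}$ for $j\le2$. Then $\Delta(\eta\varphi)$ vanishes in $\Gamma_{r/2}$, while $h\le Cr^{3-N}$ in $\Gamma_r\setminus\Gamma_{r/2}$. Since $-\Delta(u-ch)=(v-c)m^\delta$,
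\[
\Bigl|\int\varphi(v-c)m^\delta\Bigr|=\Bigl|\int h(v-c)\Delta(\eta\varphi)\Bigr|\le Cr^{1-N}\int_{\Gamma_r}|v-c|.
\]
By \eqref{eqCoherent}, this is at most $1/2\le c/2$ for small $\delta$.
\end{proof}

We next place the wires. Fix a ball $B\Subset U$, a point $x_0\in U\setminus\overline B$ and a nonzero function $0\le f\in C_c^\infty(B)$. Put $g=\cP f$.

\begin{lemma}\label{lemPlace}
There are wires $m_k$, $k\ge1$, supported in pairwise disjoint open sets $O_k\subset U\setminus\overline B$, with the following properties. With $\alpha_0=1$ and $\alpha_k=\int g\dif m_k$,
\begin{equation}\label{eqPlaceSmall}
\alpha_k<\frac{\alpha_{k-1}}2,\qquad\int\cP m_j\dif m_k<2^{-j}\alpha_k\ \ (j<k),\qquad\cP m_k(x_0)<2^{-k}g(x_0).
\end{equation}
Moreover, every nonnegative harmonic function $b$ in $U$ satisfies
\begin{equation}\label{eqPlaceLarge}
\int b\dif m_k\ge b(x_0)/2.
\end{equation}
\end{lemma}

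\begin{proof}
We also construct decreasing domains $Y_k\ni x_0$, with $U\setminus Y_k$ compact and $O_k\subset Y_{k-1}\setminus Y_k$. Start with $Y_0=U\setminus\overline B$.

At step $k$, choose $y\in Y_{k-1}\setminus\{x_0\}$ so close to $x_0$ that $\cP m_j(y)<2^{-j}g(y)$ for all $j<k$. For small $t>0$, the measure $t\delta_y$ satisfies \eqref{eqPlaceSmall} in place of $m_k$. Let $\omega_n$ be the harmonic measures at $x_0$ of a smooth exhaustion of $U$. The greatest harmonic minorant of a potential is zero. Hence the $\omega_n$-integrals of $g$, $\cP m_j$ and $\cP\delta_{x_0}$ tend to zero. For large $n$, the measure $\nu=t\delta_y+\omega_n$ therefore satisfies \eqref{eqPlaceSmall} and has compact support in the domain $Y_{k-1}\setminus\{x_0\}$. It also satisfies $\int b\dif\nu\ge b(x_0)$.

Approximate $\nu$ weakly by a finitely supported measure. Then spread the atoms along short segments, and join them in $Y_{k-1}\setminus\{x_0\}$ by polygonal paths with small density. In each approximation the supports stay in a fixed compact subset of $Y_{k-1}\setminus\{x_0\}$. On that set the potentials above are continuous, and the positive harmonic functions with $b(x_0)=1$ are uniformly bounded and equicontinuous. We thus obtain a wire $m_k$ satisfying \eqref{eqPlaceSmall} and \eqref{eqPlaceLarge}.

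Let $\Gamma$ be its support, and take an open set $A$ with $\Gamma\subset A\Subset Y_{k-1}\setminus\{x_0\}$. Since $Y_{k-1}\setminus\Gamma$ is connected, $\partial A$ lies in a domain $Z\Subset Y_{k-1}\setminus\Gamma$. Put
\[
Y_k=(Y_{k-1}\setminus\overline A)\cup Z,\qquad O_k=A\setminus\overline Z.
\]
The set $Y_k$ is connected, because every path in $Y_{k-1}$ from outside $\overline A$ to $\Gamma$ meets $\partial A$. The other requirements are clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmCounter}{\upshape(a)}]
Let $\mu_k=m_k^{\delta_k}\in C_c^\infty(O_k)$. Choose $\delta_k$ so small that \eqref{eqWireHarmonic} and Lemma~\ref{lemWire} apply with $O=O_k$ and $M=10\alpha_k$. By \eqref{eqWireLp}, we may also require $\|\mu_k/\cP\mu_k\|_{L^p}\le2^{-k}$ for $1\le p\le N/2-1/k$. Define
\[
h=g+\sum_k\cP\mu_k,\qquad V=-\frac1h\sum_k\mu_k.
\]
Since $\int fh\le\int fg+2\sum_k\alpha_k<\infty$, the potential $h$ is not identically infinite. Clearly $V\in L^p(U)$ for $1\le p<N/2$. Picone's inequality for the smooth positive functions $h_n=g+\sum_{k\le n}\cP\mu_k$ gives
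\[
\int|\nabla\varphi|^2\ge\int\frac{-\Delta h_n}{h_n}\varphi^2\ge\sum_{k\le n}\int\frac{\mu_k}h\varphi^2,
\]
so \eqref{eqLocalForm} holds.

The function $a_k=h-\cP\mu_k$ is harmonic in $O_k$. For $j\ne k$, two applications of \eqref{eqWireHarmonic} give $\int\mu_k\cP\mu_j\le4\int\cP m_j\dif m_k$. By \eqref{eqPlaceSmall} and symmetry,
\begin{equation}\label{eqAk}
\int a_k\mu_k\le2\alpha_k+4\Bigl(\sum_{j<k}2^{-j}\alpha_k+\sum_{j>k}\alpha_j\Bigr)\le10\alpha_k\le20\int g\mu_k.
\end{equation}

Suppose that $u\ge0$ is a nontrivial solution of \eqref{eqHom}. It is superharmonic and positive, and it is smooth in each $O_k$. Put $\sigma_k=\mu_ku/h$. By the Riesz decomposition,
\[
u=b+\sum_k\cP\sigma_k,
\]
where $b\ge0$ is harmonic in $U$. In particular, $\sum_k\int g\sigma_k\le\int fu<\infty$. Lemma~\ref{lemWire} with $\varphi=a_k$ and $\varphi=g$, together with \eqref{eqAk}, gives $\int a_k\sigma_k\le60\int g\sigma_k$. Consequently
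\[
\Lambda:=\sum_k\sum_{j\ne k}\int\sigma_k\cP\mu_j<\infty.
\]
In the identity $\int h\sigma_k=\int u\mu_k$, the finite terms $\int\sigma_k\cP\mu_k$ and $\int\mu_k\cP\sigma_k$ cancel. This leaves
\[
\int g\sigma_k+\sum_{j\ne k}\int\sigma_k\cP\mu_j=\int b\mu_k+\sum_{j\ne k}\int\sigma_j\cP\mu_k.
\]
After summation over $k$, both double sums equal $\Lambda$. Hence
\[
\sum_k\int b\mu_k=\sum_k\int g\sigma_k\in(0,\infty).
\]
If $b=0$, the left-hand side is zero. If $b>0$, it is infinite by \eqref{eqPlaceLarge} and \eqref{eqWireHarmonic}. Either way we have a contradiction.
\end{proof}

\section{Nonexistence for nonnegative potentials}

Here we use absorbing walls, each made of a sphere and a thin funnel leading toward the center. Harnack's inequality along the two sides of a wall bounds a solution there, and absorption then makes it small inside the wall.

\begin{proof}[Proof of Theorem~\ref{thmCounter}{\upshape(b)}]
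Write $t=|x|$ and $d=|x/|x|-e_1|$. For $k\ge1$, put $\lambda=100^k$, $R=1-2^{-k}$ and
\[
r=\frac{e^{-\lambda t}}\lambda,\qquad s=e^{\lambda(t-R)},\qquad\Theta=\frac rd+s,\qquad\rho=\Bigl(\frac1d+\lambda\Bigr)^{-1},
\]
with $\Theta=\infty$ on the ray $\{d=0\}$. We display the index $k$ only when needed, and constants do not depend on it. For $1/8<t<1$, we have $|\nabla\rho|\le C$ and $|D^j\Theta|\le C\Theta\rho^{-j}$ for $j=1,2$.

The sets $\{t>1/4,\ 1<\Theta_k<9\}$ are relatively compact in $B_1$ and pairwise disjoint. Indeed, on the $k$th set we have $t<R_k+3/\lambda_k$. For $j>k$, this gives $s_j<1/2$, and also $r_j/d<9/100$.

Fix a smooth nondecreasing function $\kappa$ with $\kappa(s)=s$ for $s\le1/4$, which is constant for $s\ge1/2$. Fix a smooth function $\beta$ with $\beta=1$ outside $(4,6)$ and $\beta(5)=-1$. Let $L=e^{\lambda R}\kappa(s)$, which is comparable to $e^{\lambda t}$ where $\Theta\le9$. For a constant $C_0>0$ chosen below, define
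\[
E_k=\{t>1/4,\ 3<\Theta<7\},\qquad\Phi_k=e^{C_0L\beta(\Theta)},\qquad V=\sum_k\Bigl(\frac{\Delta\Phi_k}{\Phi_k}\Bigr)^+\chi_{E_k}.
\]
Each term is bounded, and $V$ is locally bounded off the ray. In $E_k\cap\{s\le1/2\}$, the quantities $d$, $\rho$ and $r$ are comparable, and $|D^jL|\le Cr^{-j}$ for $j=1,2$. Hence $V\le CL^2/r^2$ there. Since $N\ge5$,
\[
\int_{E_k\cap\{s\le1/2\}}V\le C\int_{1/4}^1e^{2\lambda t}r^{N-3}\dif t\le C\lambda^{-2}.
\]
The sets $E_k\cap\{s>1/2\}$ leave every compact subset of $B_1$, so $V\in L^1_{\loc}(B_1)$. On the part of $E_k$ where $\Theta\notin[4,6]$, we also have
\begin{equation}\label{eqCollar}
V=0\ \text{ if }s\ge1/2,\qquad V\le C(C_0)\rho^{-2}\ \text{ otherwise.}
\end{equation}

Let $u\ge0$ solve \eqref{eqHom}. It is subharmonic, so $u\le M$ on $\overline{B_{1/4}}$ for some $M$, and it is continuous off the ray. We claim that, for a suitable $C_0$,
\begin{equation}\label{eqWallBound}
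u\le C_1Me^{C_0L}\quad\text{on }\{t\ge1/4,\ \Theta=3\text{ or }7\},
\end{equation}
with $C_1$ independent of $k$.

Measure lengths in the metric $|\mathrm dx|/\rho$. For $a\in[2,8]$, a meridian of $\{\Theta=a\}$ is given by $d=r/(a-s)$. Along it, $\log d$ is a convex function of $t$ and $d\ge r/8$. The polar angle is comparable to $d$ and has at most two intervals of monotonicity. Hence the part of the meridian between the radii $1/4$ and $t$ has length at most
\[
C\int_{1/4}^t\frac{\dif\tau}{r(\tau)}+C\lambda\le Ce^{\lambda t}.
\]
Let $\Theta(x)=3$. Starting from $\partial B_{1/4}$, follow a meridian of $\{\Theta=2\}$ up to the radius $\min\{|x|,R\}$. Cross to $\{\Theta=3\}$ at that radius, and follow this level set to $x$. If $\Theta(x)=7$, use the levels $8$ and $7$ instead. The crossing has bounded length, since there $d\le1/\lambda$ and $d$ changes by a bounded factor.

Consider the balls of radius $c\rho$ centered on this path, with $c$ a small dimensional constant. Outside the crossing, $u$ is harmonic in them, by disjointness and \eqref{eqCollar}. Harnack's inequality along these parts of the path therefore costs a factor at most $e^{C_0L(x)}$, where $C_0$ depends only on $N$ and $\kappa$. This fixes $C_0$. By \eqref{eqCollar}, the crossing costs a factor $C_1$ that depends on $C_0$ but not on $k$. This proves \eqref{eqWallBound}.

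Let $\omega_k(x)=(\lambda|x-e_1/4|)^{2-N}$. This function is superharmonic, and it is at least $1$ on $\partial B_{1/4}\cap\{\Theta\ge3\}$. Since $-\Delta\Phi_k+V\Phi_k\ge0$ in $E_k$, the maximum principle and \eqref{eqWallBound} give $u\le C_1M\Phi_k+M\omega_k$ in $E_k$. Consequently,
\begin{equation}\label{eqVanish}
u\le C_1M\exp(-C_0e^{\lambda/4})+M\omega_k
\end{equation}
on $\{t\ge1/4,\ \Theta=5\}$, and also on $\partial B_{1/4}\cap\{\Theta\ge5\}$. These two sets cover the boundary of the open set $B_{1/4}\cup\{t\ge1/4,\ \Theta<5\}\Subset B_1$. By subharmonicity, \eqref{eqVanish} holds throughout this set, which contains any given point of $B_1$ off the ray once $k$ is large. Letting $k\to\infty$ gives $u=0$ almost everywhere.
\end{proof}

\section{Nonexistence for signed potentials}\label{secSigned}

The last obstruction is local and already affects supersolutions. Assume that $0\in U$. We write radial functions in the harmonic variable $t=|x|^{2-N}$, or $t=\log(1/|x|)$ if $N=2$. Then $\Delta h=|\nabla t|^2h''$, and the radial part of $|\nabla t|^2\dif x$ is a constant multiple of $\mathrm dt$. Fix $t_0\ge2$ such that $\{t>t_0\}\Subset U$.

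\begin{lemma}\label{lemRadial}
Let $h=h(t)$ be positive and locally $C^{1,1}$, with $h=1$ for $t\le t_0$ and $\int_{t_0}^\infty h^{-2}\dif t=\infty$. Put $V=\Delta h/h$. Then $\int_U(|\nabla\xi|^2+V\xi^2)\ge0$ on $W^{1,2}_0(U)\cap L^2(U;V^+\dif x)$. If $u\ge0$ is a nontrivial distributional supersolution of $-\Delta+V$ in $U\setminus\{0\}$, then its spherical mean satisfies $\bar u\ge ch$ near $0$, for some $c>0$.
\end{lemma}

\begin{proof}
If $\xi$ vanishes near $0$, the form equals $\int h^2|\nabla(\xi/h)|^2$. The general case follows by truncation and Fatou's lemma, since a point has zero capacity.

The mean $\bar u$ is positive by the strong maximum principle, and $(h^2(\bar u/h)')'=h\bar u''-\bar uh''\le0$. Thus $\bar u/h$ is a positive concave function of $\int_{t_0}^th^{-2}$. This variable ranges over a half-line, so $\bar u/h$ is nondecreasing in $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmCounter}{\upshape(c)}]
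Starting from $h(t_0)=1$ and $h'(t_0)=0$, build a nondecreasing $C^1$ function by repeating three steps.
\begin{enumerate}
\item Solve $h''=h/(t^2\log t)$ until $h'$ has increased by $1$. This happens because $h$ grows at least linearly and $\int^\infty\mathrm dt/(t\log t)=\infty$.
\item On an interval of length $1$, let $h''$ be a negative constant, chosen so that $0<hh'<1$ at the right endpoint.
\item Continue affinely until $\int h^{-2}$ has increased by $1$. This is possible because $hh'<1$ at the start of this step.
\end{enumerate}
Lemma~\ref{lemRadial} applies, and $\int|h''|\dif t=\infty$. Moreover,
\[
V^+\le\frac{|\nabla t|^2}{t^2\log t}\chi_{\{t>t_0\}}\in L^{N/2}(U).
\]
Hence \eqref{eqLocalForm} holds, and it implies $V^-\in L^1(U)$. A nontrivial nonnegative solution of \eqref{eqHom} would satisfy, for large $t_1$,
\[
\int_{\{t>t_1\}}|V|u\ge c\int_{t_1}^\infty|h''|\dif t=\infty.
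\]
This contradicts $Vu\in L^1_{\loc}(U)$.
\end{proof}

We conclude by showing that Theorem~\ref{thmAAP} requires supersolutions that are not locally integrable.

\begin{example}\label{exNonintegrable}
In Lemma~\ref{lemRadial}, take $U=\Omega$ and a smooth $h\ge1$ that equals $1$ on infinitely many disjoint intervals of length $1$ in $(t_0,\infty)$. Make $h$ so large between them that $\int_\Omega h\dif x=\infty$. Since $V$ is smooth off the origin, $S\subset\{0\}$ and there is a single component. Inequality \eqref{eqWeak} holds, and $V^-\ne0$.

Suppose that a positive duality supersolution $u$ belongs to $L^1_{\loc}(\Omega)$. Then $v=\cT u$ satisfies $0<v\le u$. By monotone convergence, $-\Delta v+V^+v=V^-u\ge V^-v$ in $\Omega\setminus\{0\}$. Lemma~\ref{lemRadial} shows that $v$ is not integrable near $0$, a contradiction.
\end{example}

\begin{thebibliography}{99}

\bibitem{AS} M.~Aizenman and B.~Simon, \emph{Brownian motion and Harnack inequality for Schr\"odinger operators}, Comm. Pure Appl. Math. \textbf{35} (1982), 209--273.

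\bibitem{BS} P.~Bella and M.~Sch\"affner, \emph{Local boundedness and Harnack inequality for solutions of linear nonuniformly elliptic equations}, Comm. Pure Appl. Math. \textbf{74} (2021), 453--477.

\bibitem{BOP} S.~Buccheri, L.~Orsina and A.~C.~Ponce, \emph{An Agmon-Allegretto-Piepenbrink principle for Schr\"odinger operators}, Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat. \textbf{116} (2022), no.~4. Numbering as in arXiv:2111.05913.

\bibitem{CS} M.~Camar-Eddine and P.~Seppecher, \emph{Closure of the set of diffusion functionals with respect to the Mosco-convergence}, Math. Models Methods Appl. Sci. \textbf{12} (2002), 1153--1176.

\bibitem{CFG} F.~Chiarenza, E.~Fabes and N.~Garofalo, \emph{Harnack's inequality for Schr\"odinger operators and the continuity of solutions}, Proc. Amer. Math. Soc. \textbf{98} (1986), 415--425.

\bibitem{CZ} K.~L.~Chung and Z.~Zhao, \emph{From Brownian motion to Schr\"odinger's equation}, Springer, 1995.

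\bibitem{Domar} Y.~Domar, \emph{On the existence of a largest subharmonic minorant of a given function}, Ark. Mat. \textbf{3} (1957), 429--440.

\bibitem{Fit} P.~J.~Fitzsimmons, \emph{Hardy's inequality for Dirichlet forms}, J. Math. Anal. Appl. \textbf{250} (2000), 548--560.

\bibitem{FV} M.~W.~Frazier and I.~E.~Verbitsky, \emph{Positive solutions and harmonic measure for Schr\"odinger operators in uniform domains}, arXiv:2011.04083.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem{HK} S.~Haeseler and M.~Keller, \emph{Generalized solutions and spectrum for Dirichlet forms on graphs}, Random walks, boundaries and spectra, Progr. Probab. \textbf{64}, Birkh\"auser, 2011, 181--199.

\bibitem{JMV} B.~J.~Jaye, V.~G.~Maz'ya and I.~E.~Verbitsky, \emph{Existence and regularity of positive solutions of elliptic equations of Schr\"odinger type}, J. Anal. Math. \textbf{118} (2012), 577--621.

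\bibitem{LSV} D.~Lenz, P.~Stollmann and I.~Veseli\'c, \emph{The Allegretto-Piepenbrink theorem for strongly local Dirichlet forms}, Doc. Math. \textbf{14} (2009), 167--189.

\bibitem{LP} M.~Lucia and S.~Prashanth, \emph{Criticality theory for Schr\"odinger operators with singular potential}, J. Differential Equations \textbf{265} (2018), 3400--3440. Numbering as in arXiv:1805.01131.

\bibitem{OP} L.~Orsina and A.~C.~Ponce, \emph{On the nonexistence of Green's function and failure of the strong maximum principle}, J. Math. Pures Appl. \textbf{134} (2020), 72--121.

\bibitem{PT} Y.~Pinchover and K.~Tintarev, \emph{A ground state alternative for singular Schr\"odinger operators}, J. Funct. Anal. \textbf{230} (2006), 65--77.

\bibitem{Schmidt} M.~Schmidt, \emph{(Weak) Hardy and Poincar\'e inequalities and criticality theory}, arXiv:2108.11681.

\bibitem{Simon} B.~Simon, \emph{Schr\"odinger semigroups}, Bull. Amer. Math. Soc. \textbf{7} (1982), 447--526.

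\end{thebibliography}

\end{document}
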